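\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\innerprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\angles}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of uniqueness for 2d DKG]{A short proof of unconditional uniqueness in the charge class for the two-dimensional Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Selberg and A.~Tesfahun proved that solutions of the 2d Dirac-Klein-Gordon system are unique in $C([0,T];H^s\times H^{s+1/2}\times H^{s-1/2})$ for $s\ge0$. Their proof combines a six-step regularity bootstrap, a general product theorem for wave-Sobolev spaces, and the well-posedness theory below the charge norm. We give a short, self-contained proof that needs none of the three. The difference of two solutions is estimated directly, and the only dispersive input is one linear Strichartz estimate.
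\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirac-Klein-Gordon system (DKG) on $\R^{1+2}$,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
 -i(\partial_t+\alpha\cdot\nabla)\psi&=-M\beta\psi+\phi\beta\psi,\\
 (\partial_t^2-\Delta+m^2)\phi&=\innerprod{\beta\psi}{\psi},
\end{aligned}
\right.
\end{equation}
for a $\C^2$-valued spinor $\psi$ and a real field $\phi$, with data
\begin{equation}\label{Data}
 (\psi,\phi,\partial_t\phi)\vert_{t=0}=(\psi_0,\phi_0,\phi_1)\in H^s\times H^{s+1/2}\times H^{s-1/2}.
\end{equation}
The masses $M,m\ge0$ are fixed, $\innerprod{a}{b}=b^\dagger a$, and $\alpha^1,\alpha^2,\beta$ are Hermitian $2\times2$ matrices which square to $I$ and anticommute pairwise. The equations are understood in the sense of distributions.

Low-regularity local solutions were constructed by N.~Bournaveas~\cite{B} and, for a range including some $s<0$, by P.~D'Ancona, D.~Foschi and S.~Selberg~\cite{DFS2}. A.~Gr\"unrock and H.~Pecher~\cite{GP} obtained global solutions for all $s\ge0$. In \cite{DFS2,GP} uniqueness holds in auxiliary spaces of Bourgain type. Uniqueness without such a restriction, called \emph{unconditional}, was proved by Pecher~\cite{P} for $s>1/30$. S.~Selberg and A.~Tesfahun~\cite{ST} then reached the charge class $s=0$.

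\begin{theorem}[Selberg and Tesfahun]\label{Thm-main}
Let $s\ge0$ and $T>0$. Then \eqref{DKG}, \eqref{Data} has at most one solution with
$$(\psi,\phi,\partial_t\phi)\in C\bigl([0,T];H^s\times H^{s+1/2}\times H^{s-1/2}\bigr).$$
\end{theorem}

The proof in \cite{ST}, the only one we know of, improves the regularity of a solution in six steps until the uniqueness theorem of \cite{DFS2} applies. The steps require twenty-one instances of the product estimates of \cite{DFS3}.

Here we show that the regularity need not be improved at all. By Sobolev embedding, the part of a solution at frequency $N$ lies essentially within distance $N^{1/2}$ of the light cone. At that distance the null structure gains $N^{-1/4}$. The extra half derivative on $\phi$ gains $N^{-1/2}$, and the $L^4_tL^\infty_x$ Strichartz estimate costs $N^{3/4}$. These factors cancel, so the \emph{linear} equation for the difference of two solutions can be estimated as it stands. Theorem~\ref{Thm-bil} makes this precise. Its proof consists of three applications of H\"older's inequality, with no case distinctions between signs or frequencies.

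The new points are this estimate and its direct use; the ingredients are known. The null structure (Lemma~\ref{Lem-null}) comes from \cite{DFS1,DFS2}, and Strichartz estimates localized to small cubes from S.~Klainerman and D.~Tataru~\cite{KT}. We reprove both. The a priori bound \eqref{Apriori} corresponds to the first step in \cite{P,ST}, an idea going back to Y.~Zhou~\cite{Z}. A unified treatment of the two nonlinearities, with a modulation exponent below $1/2$, appears in \cite{GP}. Measuring a difference in a weaker norm (compare \cite{MN}) and inserting an exponential weight in time are standard devices.

Notation: $D=-i\nabla$ and $\angles{\cdot}=(1+\abs{\cdot}^2)^{1/2}$. We write $\widehat f(\xi)$ and $\widetilde u(\tau,\xi)$ for the unitary Fourier transforms in space and in space-time. Frequencies $N$ range over $1,2,4,\dots$, and $u_N$ is obtained by restricting the Fourier transform of $u$ to $N\le\angles{\xi}<2N$. We say that $u$ \emph{has frequency} $N$ if $u=u_N$. The relation $a\lesssim b$ means $a\le Cb$, with $C$ independent of all frequencies and of the parameters $T\le1$ and $\lambda\ge1$ used below.

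\section{Null structure and a bilinear estimate}

Let $P_\pm=P_\pm(D)$, where $P_\pm(\xi)=\frac12(I\pm\alpha\cdot\xi/\abs{\xi})$, and put
$$\psi_\pm=P_\pm\psi,\qquad z_\pm=\tfrac12\bigl(\angles{D}^{1/2}\phi\pm i\angles{D}^{-1/2}\partial_t\phi\bigr).$$
Then $\psi=\psi_++\psi_-$ and $\phi=\angles{D}^{-1/2}(z_++z_-)$, and \eqref{DKG} gives
\begin{align*}
 (-i\partial_t\pm\abs{D})\psi_\pm&=P_\pm(-M\beta\psi+\phi\beta\psi),\\
 (-i\partial_t\pm\angles{D})z_\pm&=\pm\tfrac12\angles{D}^{-1/2}\bigl((1-m^2)\phi+\innerprod{\beta\psi}{\psi}\bigr).
\end{align*}
Let $\HH$ be the Hilbert space of quadruples $U=(\psi_+,\psi_-,z_+,z_-)\in L^2(\R^2)$ with $P_\pm\psi_\pm=\psi_\pm$. Since $\angles{D}-\abs{D}$ is bounded on $L^2$, the system takes the form
\begin{equation}\label{System}
 (-i\partial_t+A)U=KU+B(U,U).
\end{equation}
Here $A=\operatorname{diag}(\abs{D},-\abs{D},\abs{D},-\abs{D})$, the operator $K$ is a bounded Fourier multiplier on $\HH$, and $B$ is the real-bilinear map
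$$B(U,U')=\Bigl(P_\pm(\phi\beta\psi'),\ \pm\tfrac12\angles{D}^{-1/2}\innerprod{\beta\psi}{\psi'}\Bigr).$$

Because $H^{1/2}\subset L^4$, we have $\phi\beta\psi'\in L^{4/3}$, while $\innerprod{\beta\psi}{\psi'}\in L^1$. Bernstein's inequality $\norm{f_N}_{L^2}\lesssim N^{2/p-1}\norm{f}_{L^p}$, $1\le p\le2$, therefore gives
\begin{equation}\label{FixedTime}
 \norm{B(U,U')_N}_{\HH}\lesssim N^{1/2}\norm{U}_{\HH}\norm{U'}_{\HH}.
\end{equation}
In particular, if $U\in C([0,T];\HH)$ solves \eqref{System}, then each $U_N$ is $C^1$ in time.

The solution class in Theorem~\ref{Thm-main} is largest for $s=0$, so it is enough to prove the following.

\begin{theorem}\label{Thm-red}
Two solutions $U,U'\in C([0,T];\HH)$ of \eqref{System} with $U(0)=U'(0)$ coincide.
\end{theorem}

We begin with the null structure.

\begin{lemma}\label{Lem-null}
Let $(\tau_2,\xi_2)=(\tau_0,\xi_0)+(\tau_1,\xi_1)$ with $\xi_1,\xi_2\neq0$, let $\epsilon_0,\epsilon_1,\epsilon_2$ be signs, and set
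$$\sigma=\max_{j=0,1,2}\angles{\tau_j+\epsilon_j\abs{\xi_j}},\qquad n=\min(\angles{\xi_1},\angles{\xi_2}).$$
If $a_j\in\C^2$ satisfies $P_{\epsilon_j}(\xi_j)a_j=a_j$ for $j=1,2$, then
$$\abs{\innerprod{\beta a_1}{a_2}}\lesssim n^{-1/2}\min(n,\sigma)^{1/2}\abs{a_1}\abs{a_2}.$$
\end{lemma}

\begin{proof}
Put $r_j=\epsilon_j\abs{\xi_j}$, and $\omega_j=\xi_j/r_j$ for $j=1,2$. Then $(\alpha\cdot\omega_j)a_j=a_j$. As $\beta$ anticommutes with $\alpha\cdot\omega_2$,
$$2\abs{\innerprod{\beta a_1}{a_2}}=\abs{\innerprod{\beta\,\alpha\cdot(\omega_1-\omega_2)a_1}{a_2}}\le\abs{\omega_1-\omega_2}\abs{a_1}\abs{a_2}.$$
Squaring $\xi_0=r_2\omega_2-r_1\omega_1$ gives
$$r_1r_2\abs{\omega_1-\omega_2}^2=(r_0+r_1-r_2)(r_0-r_1+r_2).$$
The first factor on the right has modulus at most $3\sigma$, since $\tau_0+\tau_1-\tau_2=0$. The second has modulus at most $4\max(\abs{\xi_1},\abs{\xi_2})$. Hence $\min(\abs{\xi_1},\abs{\xi_2})\abs{\omega_1-\omega_2}^2\le12\sigma$. Together with $\abs{\omega_1-\omega_2}\le2$ this gives $n\abs{\omega_1-\omega_2}^2\le16\min(n,\sigma)$.
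\end{proof}

We now introduce the norms. For a function $u$ on $\R^{1+2}$ to which a sign $\pm$ is attached, let $\Lambda$ be the multiplier with symbol $\angles{\tau\pm\abs{\xi}}$, and let
$$\norm{u}_b=\norm{\Lambda^bu}_{L^2_{t,x}}.$$
This is the usual $X^{0,b}_\pm$ norm. For $\HH$-valued functions we use the same notation, each component carrying its own sign.

\begin{lemma}\label{Lem-lin}
For $2\le q<\infty$,
\begin{equation}\label{Sob}
 \norm{u}_{L^q_tL^2_x}\lesssim\norm{u}_{1/2-1/q}.
\end{equation}
If $\widetilde u$ is supported in $\R\times Q$, where $Q\subset\{\abs{\xi}\le4N\}$ is a square of side $R$ parallel to the axes, then also
\begin{align}
 \label{Bern}\norm{u}_{L^q_tL^\infty_x}&\lesssim R\norm{u}_{1/2-1/q},\\
 \label{Str}\norm{u}_{L^4_tL^\infty_x}&\lesssim R^{1/2}N^{1/4}\norm{u}_{5/8}.
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{Sob} is the embedding $H^{1/2-1/q}(\R;L^2_x)\subset L^q(\R;L^2_x)$ applied to $e^{\pm it\abs{D}}u$. Bernstein's inequality then gives \eqref{Bern}.

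For \eqref{Str} we use van der Corput's lemma: $\abs{\int_Je^{i\Phi}}\lesssim(\inf_J\abs{\Phi''})^{-1/2}$ for any smooth real $\Phi$ on an interval $J$ (see \cite[Chapter VIII]{S}). Consider
$$k(t,x)=\int_Qe^{i(x\cdot\xi\mp t\abs{\xi})}\,d\xi,\qquad\xi=(\eta,\zeta).$$
On the part of $Q$ where $\abs{\zeta}\le\abs{\eta}$ we have $\partial_\zeta^2\abs{\xi}=\eta^2/\abs{\xi}^3\ge1/(8N)$, and for fixed $\eta$ the variable $\zeta$ ranges over an interval. Apply the lemma in $\zeta$ and integrate in $\eta$. On the rest of $Q$ exchange the two variables. This gives $\abs{k(t,x)}\lesssim RN^{1/2}\abs{t}^{-1/2}$.

By the Hardy-Littlewood-Sobolev inequality, convolution with $\abs{t}^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$. Hence convolution with $k$ maps $L^{4/3}_tL^1_x$ to $L^4_tL^\infty_x$ with norm $O(RN^{1/2})$. Up to a constant this operator is $SS^*$, where $Sf=e^{\mp it\abs{D}}\mathbf 1_Q(D)f$. Thus $\norm{Sf}_{L^4_tL^\infty_x}\lesssim R^{1/2}N^{1/4}\norm{f}_{L^2}$. Finally, $u=c\int e^{it\mu}Sf_\mu\,d\mu$ with $\widehat{f_\mu}(\xi)=\widetilde u(\mu\mp\abs{\xi},\xi)$, and $\int\norm{f_\mu}_{L^2}\,d\mu\lesssim\norm{u}_{5/8}$ by Cauchy-Schwarz.
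\end{proof}

In the next estimate, $U$ will be a dyadic piece of a solution and $V$ a dyadic piece of the difference of two solutions.

\begin{theorem}\label{Thm-bil}
Let $U,V$ be $\HH$-valued functions of time with frequencies $N_U,N_V$. Let $N_W$ be a third frequency and $N=\max(N_U,N_V,N_W)$. Suppose that, for some $0<T\le1$,
\begin{equation}\label{Hyp}
 \norm{U}_b\lesssim T^{1/2-b}N_U^{b/2}\qquad(0\le b\le1/2).
\end{equation}
Then
\begin{multline*}
 \norm{B(U,V)_{N_W}}_{-5/8}+\norm{B(V,U)_{N_W}}_{-5/8}\\
 \lesssim N^{-3/8}N_U^{1/8}N_W^{1/4}\bigl(\norm{V}_{1/4}+T^{1/4}\norm{V}_{3/8}\bigr).
\end{multline*}
\end{theorem}

\begin{proof}
Pair $B(U,V)$ or $B(V,U)$ with an $\HH$-valued function $W$ of frequency $N_W$ with $\norm{W}_{5/8}\le1$. The pairing is a finite linear combination of integrals
$$I=\iint\bigl(\angles{D}^{-1/2}u_0\bigr)\innerprod{\beta u_1}{u_2}\,dx\,dt,$$
where $(u_0,u_1,u_2)$ is a permutation of components $u,v,w$ of $U,V,W$, respectively. The scalar $u_0$ may be conjugated; this reverses its sign and preserves its frequency and norms. If $\epsilon_j$ is the sign of $u_j$, then $P_{\epsilon_j}u_j=u_j$ for $j=1,2$.

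Let $R=\min(N_U,N_V,N_W)$. We claim that
\begin{multline}\label{Tri}
 \abs{I}\lesssim N^{-1/2}\Bigl(N_W^{1/4}\norm{u}_{1/2}\norm{v}_{1/4}+N^{1/8}N_W^{1/4}\norm{u}_{1/4}\norm{v}_{3/8}\\
 +R^{1/2}\norm{u}_0\norm{v}_{3/8}\Bigr)\norm{w}_{5/8}.
\end{multline}
The theorem follows from \eqref{Hyp} and \eqref{Tri}, since both $N^{-1/2}N_U^{1/4}N_W^{1/4}$ and $(R/N)^{1/2}$ are at most $N^{-3/8}N_U^{1/8}N_W^{1/4}$.

By Plancherel's theorem, $I$ is an integral over $(\tau_2,\xi_2)=(\tau_0,\xi_0)+(\tau_1,\xi_1)$. Tile the $\xi$-plane by squares of side $R$. One of the $\xi_j$ is $O(R)$, so it lies in one of $O(1)$ squares. The squares containing the other two then determine each other up to $O(1)$ choices. By Cauchy-Schwarz over the squares, it suffices to prove \eqref{Tri} when each of $u,v,w$ has spatial Fourier support in a single square. The square of $w$ lies in $\{\abs{\xi}\le4N_W\}$, because $R\le N_W$.

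We use the notation of Lemma~\ref{Lem-null}. The two largest of the numbers $\angles{\xi_j}$ are comparable to $N$, so $\angles{\xi_0}n\gtrsim RN$. By that lemma, the integrand is bounded by $\abs{\widetilde u}\abs{\widetilde v}\abs{\widetilde w}$ times a constant multiple of
$$(RN)^{-1/2}\min(N,\sigma)^{1/2}\le(RN)^{-1/2}\bigl(\sigma_u^{1/2}+N^{1/8}\sigma_v^{3/8}+\sigma_w^{1/2}\bigr),$$
where $\sigma_u,\sigma_v,\sigma_w$ are the weights $\angles{\tau_j+\epsilon_j\abs{\xi_j}}$ belonging to $u,v,w$. Replace $u,v,w$ by the scalar functions with Fourier transforms $\abs{\widetilde u},\abs{\widetilde v},\abs{\widetilde w}$. This does not change the norms in \eqref{Tri}. Returning to physical space and applying H\"older's inequality, we obtain
\begin{align*}
 (RN)^{1/2}\abs{I}\lesssim{}&\norm{\Lambda^{1/2}u}_{L^2_tL^2_x}\norm{v}_{L^4_tL^2_x}\norm{w}_{L^4_tL^\infty_x}\\
 &+N^{1/8}\norm{u}_{L^4_tL^2_x}\norm{\Lambda^{3/8}v}_{L^2_tL^2_x}\norm{w}_{L^4_tL^\infty_x}\\
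 &+\norm{u}_{L^2_tL^2_x}\norm{v}_{L^8_tL^2_x}\norm{\Lambda^{1/2}w}_{L^{8/3}_tL^\infty_x}.
\end{align*}
Estimate $u$ and $v$ by \eqref{Sob}. For $w$, \eqref{Str} and \eqref{Bern} give
$$\norm{w}_{L^4_tL^\infty_x}\lesssim R^{1/2}N_W^{1/4}\norm{w}_{5/8},\qquad\norm{\Lambda^{1/2}w}_{L^{8/3}_tL^\infty_x}\lesssim R\norm{w}_{5/8}.$$
This proves \eqref{Tri}.
\end{proof}

\section{Proof of Uniqueness}

Let $U,U'$ be as in Theorem~\ref{Thm-red}. From now on constants may depend on $M$, $m$ and an upper bound $E$ for $\norm{U(t)}_{\HH}+\norm{U'(t)}_{\HH}$ on $[0,T]$. It suffices to treat $T\le T_0$ for some $T_0=T_0(E,M,m)\in(0,1]$, since the result can then be applied on consecutive intervals.

\subsection{Estimate for the solutions}
Extend $U$ to all times by
$$U(t)=e^{-\abs{t-t_*}/T}e^{-i(t-t_*)A}U(t_*),$$
where $t_*$ is the point of $[0,T]$ nearest to $t$, and do the same for $U'$. Then $\norm{U_N}_0\lesssim T^{1/2}$. Using \eqref{System} and \eqref{FixedTime} on $[0,T]$, and the explicit formula elsewhere, we find
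$$\norm{(-i\partial_t+A)U_N}_0\lesssim T^{1/2}N^{1/2}+T^{-1/2}.$$
Hence $\norm{U_N}_1\lesssim T^{-1/2}N^{1/2}$. The same bounds hold for $U'$, and H\"older's inequality gives
\begin{equation}\label{Apriori}
 \norm{U_N}_b+\norm{U'_N}_b\lesssim T^{1/2-b}N^{b/2}\qquad(0\le b\le1).
\end{equation}
Thus every dyadic piece of $U$ and $U'$ satisfies \eqref{Hyp}.

\subsection{First estimate for the difference}
For $\lambda\ge1$ put
$$V=e^{\lambda(T-t)}\mathbf 1_{[0,T]}(t)\,(U-U'),\qquad g=U(T)-U'(T).$$
Since $U(0)=U'(0)$, the only jump of $V$ is at $t=T$, and on $\R^{1+2}$ we have
\begin{gather*}
 (-i\partial_t+A-i\lambda)V=F+i\delta(t-T)g,\\
 F=KV+B(U,V)+B(V,U').
\end{gather*}
Let $\Gamma=\abs{\tau\pm\abs{\xi}-i\lambda}$, with the appropriate sign on each component, so that $\Gamma\ge\lambda$ and $\Gamma\ge\angles{\tau\pm\abs{\xi}}$. Taking Fourier transforms, we have componentwise
\begin{equation}\label{Pointwise}
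 \Gamma^{3/8}\abs{\widetilde{V_N}}\le\Gamma^{-5/8}\abs{\widetilde{F_N}}+\Gamma^{-5/8}\abs{\widehat{g_N}}.
\end{equation}
The last term is $O(1)$ in $L^2_{\tau,\xi}$, because $\angles{\tau}^{-5/8}\in L^2(\R)$ and $\norm{g}_{\HH}\le E$.

We claim that
$$Y=\sup_NN^{-3/16}\norm{\Gamma^{3/8}\widetilde{V_N}}_{L^2_{\tau,\xi}}$$
is finite for each $\lambda$. Indeed, $\norm{V_N}_0\le C_\lambda$, and $\norm{F_N}_0\le C_\lambda N^{1/2}$ by \eqref{FixedTime}. The region $\Gamma\le N^{1/2}$ therefore contributes at most $C_\lambda N^{3/16}$ to the norm. By \eqref{Pointwise}, the region $\Gamma>N^{1/2}$ contributes at most $C_\lambda N^{-5/16}N^{1/2}+C$. This proves the claim. From the definition of $Y$,
\begin{equation}\label{Vb}
 \norm{V_N}_b\le\lambda^{b-3/8}N^{3/16}Y\qquad(0\le b\le3/8).
\end{equation}

\subsection{Second estimate for the difference}
We now bound $Y$ uniformly in $\lambda$. Fix $N_W$, and expand $U,U',V$ dyadically in the bilinear terms of $F_{N_W}$. The expansion converges in $L^2_{t,x}$ by \eqref{FixedTime} and dominated convergence. Set $\kappa=\lambda^{-1/8}+T^{1/4}$. By Theorem~\ref{Thm-bil}, \eqref{Apriori} and \eqref{Vb},
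\begin{align*}
 \norm{F_{N_W}}_{-5/8}
 &\lesssim\norm{V_{N_W}}_0+\kappa Y\sum_{N\ge N_W}\ \sum_{N_U,N_V\le N}N^{-3/8}N_U^{1/8}N_W^{1/4}N_V^{3/16}\\
 &\lesssim\lambda^{-3/8}N_W^{3/16}Y+\kappa YN_W^{1/4}\sum_{N\ge N_W}N^{-1/16}\\
 &\lesssim\kappa YN_W^{3/16}.
\end{align*}
Inserting this in \eqref{Pointwise}, we get
$$Y\le C\bigl(\lambda^{-1/8}+T^{1/4}\bigr)Y+C,$$
with $C$ independent of $\lambda$ and $T$. Choose $T_0$ so that $CT_0^{1/4}\le1/4$. Since $Y$ is finite, $Y\le2C$ for all large $\lambda$. The weight $e^{\lambda(T-t)}$ is at least $1$ on $[0,T]$, so \eqref{Vb} gives
$$\norm{(U-U')_N}_{L^2([0,T]\times\R^2)}\le\norm{V_N}_0\le2C\lambda^{-3/8}N^{3/16}.$$
Letting $\lambda\to\infty$ for each fixed $N$ shows that $U=U'$ on $[0,T]$. Theorem~\ref{Thm-red}, and with it Theorem~\ref{Thm-main}, is proved. \qed

\begin{thebibliography}{99}

\bibitem{B} N.~Bournaveas, \emph{Low regularity solutions of the Dirac Klein-Gordon equations in two space dimensions}, Comm. Partial Differential Equations \textbf{26} (2001), 1345--1366.

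\bibitem{DFS1} P.~D'Ancona, D.~Foschi and S.~Selberg, \emph{Null structure and almost optimal local regularity for the Dirac-Klein-Gordon system}, J. Eur. Math. Soc. \textbf{9} (2007), 877--899.

\bibitem{DFS2} P.~D'Ancona, D.~Foschi and S.~Selberg, \emph{Local well-posedness below the charge norm for the Dirac-Klein-Gordon system in two space dimensions}, J. Hyperbolic Differ. Equ. \textbf{4} (2007), 295--330.

\bibitem{DFS3} P.~D'Ancona, D.~Foschi and S.~Selberg, \emph{Product estimates for wave-Sobolev spaces in $2+1$ and $1+1$ dimensions}, Contemp. Math. \textbf{526} (2010), 125--150.

\bibitem{GP} A.~Gr\"unrock and H.~Pecher, \emph{Global solutions for the Dirac-Klein-Gordon system in two space dimensions}, Comm. Partial Differential Equations \textbf{35} (2010), 89--112.

\bibitem{KT} S.~Klainerman and D.~Tataru, \emph{On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. \textbf{12} (1999), 93--116.

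\bibitem{MN} N.~Masmoudi and K.~Nakanishi, \emph{Uniqueness of finite energy solutions for Maxwell-Dirac and Maxwell-Klein-Gordon equations}, Comm. Math. Phys. \textbf{243} (2003), 123--136.

\bibitem{P} H.~Pecher, \emph{Unconditional well-posedness for the Dirac-Klein-Gordon system in two space dimensions}, arXiv:1001.3065.

\bibitem{ST} S.~Selberg and A.~Tesfahun, \emph{Unconditional uniqueness in the charge class for the Dirac-Klein-Gordon equations in two space dimensions}, NoDEA Nonlinear Differential Equations Appl. \textbf{20} (2013), 1055--1063; arXiv:1109.5021.

\bibitem{S} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Z} Y.~Zhou, \emph{Uniqueness of generalized solutions to nonlinear wave equations}, Amer. J. Math. \textbf{122} (2000), 939--965.

\end{thebibliography}

\end{document}
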